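\documentclass[prl,twocolumn]{revtex4}
\usepackage{bm,amssymb,amsmath}

\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\gcl}{g_2^{\mathrm{cl}}}

\begin{document}

\title{Relaxation of a high-energy quasiparticle across the quasicondensate
crossover\\ of a one-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the relaxation rate of a fast particle in a weakly interacting
one-dimensional Bose gas throughout the crossover to the quasicondensate.
The rate was predicted to peak in this crossover, but it was known only far
from the peak. We derive a sum rule, valid at any interaction strength, that
expresses an integral of the differential rate through Yang-Yang
thermodynamics. At weak interaction the sum rule determines the total rate
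and yields its universal crossover function. Resumming the series for this
function, we find that in the weak-coupling limit the peak is about three
times lower than the earlier estimate. We also obtain the differential rate
at zero energy transfer.
\end{abstract}

\maketitle

A fast atom in a three-dimensional gas is slowed down by binary collisions.
In one dimension (1D) such collisions only permute the momenta. Bosons in a
tight waveguide are close to the integrable Lieb-Liniger model~\cite{LL},
and colliding 1D clouds fail to equilibrate for a long time~\cite{cradle}.
The relaxation that remains is caused by a weak three-body interaction,
generated by virtual excitations of the transverse motion~\cite{threebody}.

Tan, Pustilnik, and Glazman (TPG) showed that the resulting relaxation rate
of a high-energy quasiparticle is nonmonotonic in temperature~\cite{TPG}.
They computed it for free bosons at $T\gg T_s$ and in the Bogoliubov
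approximation at $T\ll T_s$, where $T_s$ marks the crossover to the
quasicondensate. The maximum lies at $T\sim T_s$, where both approximations
fail, and was estimated from the intersection of the two asymptotes.

Later studies of this problem treat the Bogoliubov regime~\cite{Mazets} or
zero temperature~\cite{RM}; see also the review~\cite{ISG}. The correlation
function that governs the rate also determines the bulk viscosity. In that
context it has been evaluated in the virial expansion and in perturbation
theory about the free and the impenetrable gas~\cite{TN,Nishida}. None of
these expansions reaches $T\sim T_s$, and we know of no calculation of the
rate there.

In this Letter we find the rate across the crossover. The energy transfers
that dominate it are small compared with $T$, so the rate is close to a
static susceptibility from which the elastic part has been removed.
Integrability allows us to remove that part exactly. The results are the sum
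rule \eqref{sumrule}, the crossover function \eqref{R}, and the total rate
\eqref{main}.

We set $\hbar=k_B=m=1$ and take $H=H_0+V$, with
\begin{equation}
H_0=\frac12\int\!dx\,\partial_x\psi^\dagger\partial_x\psi+\frac c2\,W,
\quad
W=\int\!dx:\!\rho^2\!:,
\label{H0}
\end{equation}
and $V=-(\alpha/9)\int dx:\!\rho^3\!:$. Here $\rho=\psi^\dagger\psi$, $c>0$,
and $\alpha\ll1$. At density $n$ we define $\gamma=c/n$, $s=\sqrt{cn}$, and
\begin{equation}
\omega_s=s^2/2,\qquad T_s=ns,\qquad T_0=2n^2 .
\end{equation}
The local pair correlation is $g_2=\langle W\rangle/n^2L$, where $L$ is the
length of the system. The fast particle has energy $\xi_q=q^2/2$. Its
momentum $q$ is much larger than $c$ and than the velocities of the thermal
excitations.

The particle probes the connected correlation function
\begin{equation}
\frac1L\langle W(t)W(0)\rangle_c
=D+\int\!\frac{d\omega}{2\pi}\,e^{-i\omega t}\,\G(\omega),
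\label{G}
\end{equation}
evaluated for $H_0$ in the thermodynamic limit. It obeys
$\G(-\omega)=e^{-\omega/T}\G(\omega)$. We use three results of
Ref.~\cite{TPG}. First, to order $\alpha^2$ the differential rate of
inelastic scattering with energy transfer $|\omega|\ll\xi_q$ is
\begin{equation}
\sigma_q(\omega)=\frac{\alpha^2}{2\pi q}\,\G(\omega).
\label{sigma}
\end{equation}
Second, for $\gamma\ll1$, $T\ll T_0$, and
$|\omega|\gg\omega_0\equiv\max\{\omega_s,T^2/T_0\}$,
\begin{equation}
\G(\omega)\simeq
\frac{2n^2g_2}{\sqrt{|\omega|}\,\bigl(1-e^{-\omega/2T}\bigr)^2}.
\label{wing}
\end{equation}
Third, the tail $\G_\infty=2n^2g_2\,\theta(\omega)/\sqrt\omega$, continued to
the kinematic limit $\omega=5\xi_q/9$, contributes
$\Gamma_\infty=\alpha^2T_0g_2/3\sqrt3$ to the total rate. Thus
\begin{equation}
\Gamma_q=\Gamma_\infty+\widetilde\Gamma_q,
\quad
\widetilde\Gamma_q=\frac{\alpha^2}{q}\int\!\frac{d\omega}{2\pi}
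\bigl[\G(\omega)-\G_\infty(\omega)\bigr].
\label{split}
\end{equation}

The constant $D$ in \Eq{G} arises from the overlap of $W$ with the conserved
charges. At a small momentum $p$ this weight spreads over the frequencies
$\omega=vp$, where $v$ is the velocity of an excitation of the gas. The fast
particle transfers $\omega=qp$ with $q\gg|v|$, so it meets this weight only
at $p=\omega=0$. Hence $D$ describes elastic forward scattering and is not
part of the inelastic rate. The two approximations of TPG omit it
automatically. In the crossover it has to be calculated.

We first study the differential rate at arbitrary $\gamma$ and $T$. In terms
of the filling factor $\vartheta(k)=e^{-\epsilon(k)/T}$ of the rapidity $k$,
the Yang-Yang equation~\cite{YY} reads
\begin{equation}
\epsilon=\frac{k^2}{2}-\mu-T(1-\hat\varphi)\ln\bigl(1-e^{-\epsilon/T}\bigr).
\label{YY}
\end{equation}
Here $\hat\varphi$ is convolution with $\varphi/2\pi$, and
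$\varphi(k)=2c/(c^2+k^2)$. Equivalently, $\hat\varphi=e^{-c|\partial|}$, where
\begin{equation}
|\partial|f(k)=\frac1\pi\,\mathrm{PV}\!\!\int\!dk'\,
\frac{f(k)-f(k')}{(k-k')^2}.
\end{equation}
The dressing of a function $h(k)$ is
$h^\dr=(1-\hat\varphi\vartheta)^{-1}h$. The density of rapidities is
$\rho_p=\vartheta\,1^\dr/2\pi$, and their velocity is $v=k^\dr/1^\dr$. We
define a function and a measure,
\begin{equation}
w=\frac{(k^2)^\dr}{1^\dr}-v^2,
\qquad
d\nu=\rho_p(1-\vartheta)(1^\dr)^2dk,
\label{wnu}
\end{equation}
and write $\bar w=\int\!d\nu\,w/\int\!d\nu$. The sum rule states that
\begin{align}
\K&\equiv\int\!\frac{d\omega}{2\pi}\,\G(\omega)\,
\frac{1-e^{-\omega/T}}{\omega/T}
\nonumber\\
&=-2Tn^2\Bigl(\frac{\partial g_2}{\partial c}\Bigr)_{\!n,T}
-\frac{4}{c^2}\int\!d\nu\,(w-\bar w)^2 .
\label{sumrule}
\end{align}
Both terms follow from \Eq{YY}, since $n^2g_2=-2\,\partial P/\partial c$ at
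fixed $\mu$ and $T$, where $P=-T\int(dk/2\pi)\ln(1-\vartheta)$ is the
pressure~\cite{KGDS}.

To derive \Eq{sumrule}, introduce the Kubo-Mori product
$(A,B)=(T/L)\int_0^{1/T}\!du\,\langle A(-iu)B\rangle_c$. By \Eq{G},
$(W,W)=D+\K$. With $N$ the particle number, static linear response gives
\begin{align*}
T\,\delta(n^2g_2)&=-\tfrac12(W,W)\,\delta c+(W,N)\,\delta\mu,\\
T\,\delta n&=-\tfrac12(W,N)\,\delta c+(N,N)\,\delta\mu .
\end{align*}
Setting $\delta n=0$, we find
\begin{equation}
-2Tn^2\Bigl(\frac{\partial g_2}{\partial c}\Bigr)_{\!n,T}
=\K+D-\frac{(W,N)^2}{(N,N)}.
\label{static}
\end{equation}

The last two terms are fixed by the Drude-weight formulas of generalized
hydrodynamics~\cite{DS}, which rest on the standard assumption that the
Bethe charges are complete. Let $Q_h=\sum_jh(k_j)$ be a conserved charge and
$J_h$ its total current. The long-time limit of the connected correlator of
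any two such operators, per unit length, is
$\int dk\,\rho_p(1-\vartheta)f_1f_2$. Here $f=h^\dr$ for $Q_h$ and
$f=vh^\dr$ for $J_h$.

The momentum current is twice the kinetic energy plus the interaction
energy, $J_k=2H_0-cW/2$. Therefore
\begin{equation}
\tfrac12cW=Q_{k^2}-J_k .
\label{virial}
\end{equation}
This operator has $f=(k^2)^\dr-vk^\dr=1^\dr w$, while $N$ has $f=1^\dr$. It
follows that
\begin{equation*}
D=\frac4{c^2}\!\int\!d\nu\,w^2,\quad
(W,N)=\frac2c\!\int\!d\nu\,w,\quad
(N,N)=\!\int\!d\nu .
\end{equation*}
Substitution into \Eq{static} gives \Eq{sumrule}. A related sum rule that
still contains the Drude peak appears in Ref.~\cite{TN}, and the weight of
that peak was found perturbatively in Ref.~\cite{Nishida}.

Equation~\eqref{virial} also fixes the rate at zero energy transfer. The
time integral of the autocorrelation function of $J_k$, with its long-time
limit subtracted, is an element of the Onsager matrix of Ref.~\cite{DBD};
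see also Ref.~\cite{LP}. That element equals
$\frac12\int dk\,dk'\,\Lambda\Lambda'|v-v'|^3\varphi^\dr(k,k')^2$. Here
$\Lambda=\rho_p(1-\vartheta)$, primed functions are taken at $k'$, and
$\varphi^\dr$ is $\varphi(k-k')$ dressed in $k$. Multiplying by $4/c^2$ and
using \Eq{sigma}, we obtain
\begin{equation}
\sigma_q(0)=\frac{\alpha^2}{\pi qc^2}\int\!dk\,dk'\,
\Lambda\Lambda'\,|v-v'|^3\,\varphi^\dr(k,k')^2 .
\label{zero}
\end{equation}

We now take the interaction to be weak. Let $r=-\partial_\mu\epsilon$.
Differentiation of \Eq{YY} shows that $(1-\vartheta)h^\dr$ equals $r$,
$\partial_k\epsilon$, and $\epsilon-T\partial_T\epsilon$ for $h=1$, $k$, and
$k^2/2-\mu$, respectively. Hence, still without approximation,
\begin{gather}
w=2\mu+\frac{2(\epsilon-T\partial_T\epsilon)}{r}
-\frac{(\partial_k\epsilon)^2}{r^2},
\label{w1}\\
d\nu=\frac{r^3\,dk}{8\pi\sinh^2(\epsilon/2T)},
\qquad
n=\int\!\frac{dk}{2\pi}\,\frac{r}{e^{\epsilon/T}-1}.
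\nonumber
\end{gather}

For $\gamma\to0$ at $T\sim T_s$ the relevant rapidities are
$k\sim(cT)^{1/3}\sim s$. There both $\epsilon/T$ and $c|\partial|$ are of
order $\gamma^{1/2}$. In \Eq{YY} we replace $1-\hat\varphi$ by $c|\partial|$
and write $\ln(1-e^{-x})=\ln x-\ell(x)$. The smooth part $\ell$ enters
through $cT|\partial|\ell(\epsilon/T)$. This integral is dominated by
$k'\sim\sqrt T$, where $\epsilon\simeq k'^2/2$. Integration by parts turns it
into the constant $2c\,n_1$, with
\begin{equation*}
n_1=\int\!\frac{dk}{2\pi}\Bigl[\frac1{e^{k^2/2T}-1}-\frac{2T}{k^2}\Bigr]
=\zeta(\tfrac12)\sqrt{\frac T{2\pi}} .
\end{equation*}
Up to relative corrections $O(\gamma^{1/2})$ we are left with
\begin{equation}
\epsilon=\frac{k^2}{2}-\mu_*-cT|\partial|\ln\epsilon,
\qquad \mu_*=\mu-2c\,n_1 .
\label{cl}
\end{equation}
This is the thermodynamic Bethe ansatz of the classical
field~\cite{DelVecchio}; for quantum corrections to the classical field see
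Ref.~\cite{BAG}.

The solution of \Eq{cl} is $(cT)^{2/3}$ times a function of $k/(cT)^{1/3}$
and $\mu_*/(cT)^{2/3}$. Therefore
$3T\partial_T\epsilon=2\epsilon-k\partial_k\epsilon+2\mu_*r$ at fixed
$\mu_*$. The temperature dependence of $\mu_*$ only adds a constant to $w$,
which drops out of \Eq{sumrule}. We may thus use
\begin{gather}
w=\frac{2\mu_*}{3}+\frac{2(\epsilon+k\partial_k\epsilon)}{3r}
-\frac{(\partial_k\epsilon)^2}{r^2},
\label{w2}\\
d\nu=\frac{T^2r^3}{\epsilon^2}\frac{dk}{2\pi},
\qquad
n_*\equiv n-n_1=T\!\int\!\frac{dk}{2\pi}\frac r\epsilon .
\nonumber
\end{gather}

The first consequence concerns \Eq{zero}. In this limit
$\Lambda\to r/2\pi$ and $\varphi^\dr\to2\pi TU$, where $U(k,k')$ is the
kernel of $(\epsilon+cT|\partial|)^{-1}$. For $T_s\ll T\ll T_0$ we have
$r=1$, $v=k$, and $\epsilon=(k^2+a^2)/2$ with $a=T/n$. First-order
perturbation theory gives $U=cT/[\pi\epsilon\epsilon'(k-k')^2]$ for
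$|k-k'|\gg cT/\epsilon$. At smaller separations $U$ grows only
logarithmically. The integral over $k'$ in \Eq{zero} is therefore
logarithmic between $cT/a^2$ and $a$. Using
$\int dk\,\epsilon^{-4}=5\pi/a^7$, we find with logarithmic accuracy
\begin{equation}
\sigma_q(0)\simeq\frac{20\,\alpha^2n^7}{\pi^2qT^3}\,\ln\frac T{T_s}.
\label{log}
\end{equation}
The free-boson rate of TPG is
$(5\alpha^2n^7/\pi^2qT^3)\ln(T^2/T_0|\omega|)$. Comparison shows that its
divergence is cut off at $|\omega|\sim\omega_s^2T_0/T^2$. This exceeds the
cutoff proposed in Ref.~\cite{TPG} by the factor $(T_0/T)^2$. The reason is
Bose enhancement: two particles interact strongly when their relative
momentum is below $c$ times the occupation number $T/\epsilon$, whereas in
vacuum the scale is $c$.

The second consequence is a scaling form for $\K$. The modes with
$k\sim\sqrt T$ contribute only Hartree-Fock terms to the pair correlation,
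$n^2g_2=n_*^2\gcl+4n_*n_1+2n_1^2$. The last two terms do not depend on $c$
at fixed $n$ and $T$. The classical part $\gcl$ is given by the transfer
operator~\cite{transfer}. In the ground state of the planar oscillator
\begin{equation}
-\tfrac12\nabla_{\!\bm X}^2-\mu_*\bm X^2+\tfrac12cT\bm X^4
\label{osc}
\end{equation}
one has $n_*=T\langle\bm X^2\rangle$ and
$\gcl=\langle\bm X^4\rangle/\langle\bm X^2\rangle^2$. It depends on the
single variable $\tau=T/\sqrt{cn_*^3}$, which tends to $T/T_s$ as
$\gamma\to0$. Since $c\,\partial_c\gcl=-\frac12\tau\partial_\tau\gcl$,
\Eq{sumrule} becomes
\begin{equation}
\K=\frac{n_*^{7/2}}{\sqrt c}\,R(\tau)\,\bigl[1+O(\gamma^{1/2})\bigr],
\label{Kscaling}
\end{equation}
with the parameter-free function
\begin{equation}
R(\tau)=\tau^2\frac{d\gcl}{d\tau}-4\tau^{7/3}\!\int\!d\nu\,(w-\bar w)^2 .
\label{R}
\end{equation}
In \Eq{R} the integral is evaluated from Eqs.~\eqref{cl} and \eqref{w2} at
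$c=T=1$, with $\mu_*$ fixed by $n_*=\tau^{-2/3}$.

Let us check \Eq{R} in the two known limits. For $\tau\gg1$ we have
$\gcl\simeq2-\tau^{-2}$, and the second term is negligible (see below), so
$R\simeq2/\tau$.

For $\tau\ll1$ we have $\gcl\simeq1+\tau$ and $\mu_*\simeq s^2$. The function
$\frac12k\sqrt{k^2-4s^2}-k^2/2+s^2$ is analytic and decays in the upper half
plane. Its dispersion relation shows that \Eq{cl} is solved by
$\epsilon=kp/2$ for $|k|>2s$, where $p=\mathrm{sgn}(k)\sqrt{k^2-4s^2}$. For
$|k|<2s$ one gets $cT\ln\epsilon\simeq-(4s^2-k^2)^{3/2}/6$, and this region
carries exponentially small weight. Outside it $r=k/p$, and
\begin{equation*}
w=s^2+\frac{s^2p^2}{p^2+4s^2},\qquad d\nu=\frac{2T^2}{\pi p^4}\,dp .
\end{equation*}
The measure is concentrated at small $p$, where its divergence is cut off at
$|p|\sim s\tau^{1/3}$. Hence $\bar w\to s^2$, and the last term in
\Eq{sumrule} is
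\begin{equation*}
\frac{8n^2T^2}{\pi}\int\!\frac{dp}{(p^2+4s^2)^2}=\frac{n^2T^2}{2s^3}.
\end{equation*}
The elastic part thus removes exactly half of the first term, and
$R\simeq\tau^2/2$. In both limits, and therefore in between,
$\K\sim n^2T^2\omega_0^{-3/2}$.

We can now evaluate the total rate for $\omega_s\ll T\ll T_0$, that is, for
$\omega_0\ll T$. Detailed balance turns \Eq{split} into the identity
$\widetilde\Gamma_q=(\alpha^2/q)(\K+\Q)$, where
\begin{gather}
\Q=\int_0^\infty\!\frac{d\omega}{2\pi}
\bigl[\Psi(\omega/T)\,\G(\omega)-\G_\infty(\omega)\bigr],
\label{Q}\\
\Psi(x)=\frac{2(1-e^{-x})}{x}\Bigl(\frac x2\coth\frac x2-1\Bigr).
\nonumber
\end{gather}
The first factor in $\Psi$ is the weight that defines $\K$, and the second
lies between $0$ and $x^2/12$. Since $\G\ge0$, frequencies below any $\Omega$
contribute at most $\K\Omega^2/12T^2$ to the first term of \Eq{Q}. Choose
\begin{equation*}
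\omega_0\ll\Omega\ll\omega_0(T/\omega_0)^{1/4}.
\end{equation*}
That contribution is then small compared with $n^2\sqrt T$, and so is the
integral of $\G_\infty$ up to $\Omega$. The unknown line shape at
$\omega\sim\omega_0$ therefore drops out.

Above $\Omega$ we may use \Eq{wing}~\cite{tails}. With $u=\omega/2T$ and
$B(u)=\coth(u/2)-2/u$, this gives
\begin{equation*}
\Q=-\frac{n^2g_2\sqrt{2T}}{\pi}\int_0^\infty\!\frac{du}{\sqrt u}
\Bigl(B'+\frac Bu\Bigr).
\end{equation*}
We integrate by parts and insert $B=4u\sum_{l\ge1}(u^2+4\pi^2l^2)^{-1}$. The
integral equals $\frac32\int du\,u^{-3/2}B=3\zeta(\frac32)/2\sqrt\pi$. Our
result for the total rate is
\begin{equation}
\Gamma_q=\Gamma_\infty+\frac{\alpha^2}{q}
\Bigl[\K-\frac{3\zeta(\frac32)}{\sqrt{2\pi^3}}\;n^2g_2\sqrt T\,\Bigr],
\label{main}
\end{equation}
where $\K$ is the Yang-Yang expression \eqref{sumrule}. The terms omitted in
the brackets are small compared with the last one. Near $T_s$ their relative
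size is thus $o(\gamma^{3/4})$.

As $\gamma\to0$, the last term in \Eq{main} becomes negligible and
$n_*\to n$. Then
\begin{equation}
\widetilde\Gamma_q=\frac{\alpha^2T_0}{8}
\Bigl(\frac{T_s}{\xi_q}\Bigr)^{\!1/2}
\Bigl(\frac{T_0}{T_s}\Bigr)^{\!3/2}R(T/T_s).
\label{universal}
\end{equation}
The limits $R\simeq2/\tau$ and $R\simeq\tau^2/2$ reproduce both asymptotes
of TPG, including their coefficients $1/4$ and $1/16$.

To locate the maximum we expand $R$ at large $\tau$. Put $\mu_*=-a^2/2$,
$k=ax$, $\epsilon=a^2y/2$, $\kappa=2cT/a^3$, and $z=1/(1+x^2)$.
Equation~\eqref{cl} becomes $y=1/z-\kappa|\partial|\ln y$, with $|\partial|$
now acting on $x$. Iteration produces polynomials in $z$, because
$|\partial|\ln z=2z$ and~\cite{hilbert}
\begin{equation}
|\partial|z^j=2jz^{j+1}-j\sum_{l=1}^{j}\frac{m_l}{l}\,z^{j+1-l}.
\label{rule}
\end{equation}
Here $m_l=\int z^l\,dx/\pi=4^{1-l}\binom{2l-2}{l-1}$. Writing
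$y=1/z+\sum_j\kappa^jy_j$, we find
\begin{gather*}
y_1=2z,\qquad y_2=z+4z^2-8z^3,\\
y_3=-\tfrac98z-2z^3-64z^4+80z^5 .
\end{gather*}
We insert this into \Eq{w2}, using
$r=y-\frac12x\partial_xy-\frac32\kappa\partial_\kappa y$, and obtain
\begin{equation*}
w=2cn_*-a^2\sum_{j\ge0}\kappa^{j+2}\phi_j,
\quad
d\nu=\frac{2T^2z^2dx}{\pi a^3}\sum_{j\ge0}\kappa^j\nu_j .
\end{equation*}
The first terms are $\phi_0=z^2$, $\phi_1=\frac12z+z^2+6z^3-16z^4$,
$\nu_0=1$, and $\nu_1=3z-10z^2$. Two further orders are listed in
Ref.~\cite{orders}. All integrals reduce to the $m_l$. With
$\lambda=\kappa/4$,
\begin{multline}
\frac4{c^2}\!\int\!d\nu\,(w-\bar w)^2
=\frac{2T^4}{a^5}\bigl(13\lambda^2-1160\lambda^3\\
+72726\lambda^4-4015237\lambda^5+\dots\bigr).
\label{Dseries}
\end{multline}
For example, the leading coefficient is $256\,(m_6-m_4^2/m_2)=13$.

The ground-state energy of the oscillator \eqref{osc} is $aE(\lambda)$,
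with~\cite{Eseries}
\begin{multline*}
E=1+2\lambda-9\lambda^2+89\lambda^3-\tfrac{5013}{4}\lambda^4
+\tfrac{88251}{4}\lambda^5\\
-\tfrac{3662169}{8}\lambda^6+\tfrac{86716929}{8}\lambda^7-\dots
\end{multline*}
It gives $n_*=TM_1/a$ and $\gcl=E'/M_1^2$, where $M_1=E-3\lambda E'$. We
eliminate $\lambda$ in favor of $\chi\equiv1/2\tau^2=\lambda M_1^3$ and find
\begin{multline*}
\gcl=2-2\chi+15\chi^2-195\chi^3+\tfrac{13715}{4}\chi^4\\
-\tfrac{295233}{4}\chi^5+\tfrac{14796327}{8}\chi^6-\dots
\end{multline*}
The first term of \Eq{R} contributes $-\frac12d\gcl/d\chi$ to $\tau R/2$.
From it we subtract \Eq{Dseries} divided by $2n_*^5/T$, which is
$13\chi^2-588\chi^3+21923\chi^4-801409\chi^5+\dots$. The result is
\begin{multline}
R=\frac2\tau\Bigl(1-15\chi+\tfrac{559}{2}\chi^2-\tfrac{12539}{2}\chi^3\\
+\tfrac{1300781}{8}\chi^4-\tfrac{37977709}{8}\chi^5+\dots\Bigr).
\label{series}
\end{multline}

This series is asymptotic. We resum the bracket as the continued fraction
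$1/(1+b_1\chi/(1+b_2\chi/(1+\dots)))$, whose first five coefficients are
$15$, $3.633$, $19.477$, $5.014$, and $28.69$. Truncation after $b_3$, $b_4$,
and $b_5$ gives Pad\'e approximants with maxima at
\begin{equation*}
(\tau,R)=(2.49,\,0.385),\ (2.34,\,0.390),\ (2.46,\,0.387).
\end{equation*}
For $\xi_q\ll T_s\gamma^{-3/2}$ the term $\widetilde\Gamma_q$ dominates the
rate near $T_s$. In the limit $\gamma\to0$ we therefore obtain
\begin{gather}
T_{\max}\approx2.4\,T_s,
\label{peak}\\
\Gamma_{\max}\approx0.048\,\alpha^2T_0\,(T_s/\xi_q)^{1/2}(T_0/T_s)^{3/2}.
\nonumber
\end{gather}
The corresponding estimates of TPG are $1.6$ and $0.16$.
Equations~\eqref{R} and \eqref{series} are exact in the scaling limit, but
the two numbers in \Eq{peak} rely on the resummation, whose convergence we
have not proved. The three approximants agree to about $1\%$ in the height
and $6\%$ in the position.

We finally comment on experiments with cold atoms. The competing process is
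three-body recombination. Its rate $\Gamma_R$ obeys
$\Gamma_\infty/\Gamma_R=\eta g_2/g_3$, where
$g_3=\langle:\!\rho^3\!:\rangle/n^3$ and $\eta\approx20$ for
$^{87}$Rb~\cite{TPG}. Equation~\eqref{universal} gives
\begin{equation}
\frac{\widetilde\Gamma_q}{\Gamma_R}
=\frac{3\sqrt6}{4}\,\frac{\eta R(\tau)}{g_3}
\Bigl(\frac{T_s}{\xi_q}\Bigr)^{\!1/2}\gamma^{-3/4}.
\end{equation}
At the peak the coefficient $3\sqrt6R/4$ is about $0.7$.

The scaling limit is approached slowly. In \Eq{Kscaling},
$n_*/n=1+0.583\,(T/T_s)^{1/2}\gamma^{1/4}$. To first order in $\gamma^{1/4}$
this raises the peak by the factor $1+3.2\,\gamma^{1/4}$ and moves it to a
higher temperature. Data should therefore be compared with \Eq{main}, which
retains these corrections and needs only the solution of the equilibrium
Yang-Yang equation. The interaction must also be weak enough that
$T_{\max}\ll T_0=2T_s/\sqrt\gamma$.

To summarize, the relaxation rate of a high-energy quasiparticle in a weakly
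interacting 1D Bose gas is determined by equilibrium Bethe ansatz data at all
temperatures $\omega_s\ll T\ll T_0$, including the region of its maximum.
The sum rule \eqref{sumrule} and the zero-transfer rate \eqref{zero} hold at
any interaction strength. The full frequency dependence of the differential
rate in the crossover, and the $1/q$ term of the total rate at
$\gamma\sim1$, remain to be found.

\begin{thebibliography}{99}
\bibitem{tails}
At $\omega\gg T$ the next terms of the short-time expansion are smaller than
$\G_\infty$ by a factor $\bar e/\omega$, where $\bar e\ll T$ is the energy
per particle. They change $\Q$ by $O(n^2\bar e/\sqrt T)$. Two-body scattering
of the outgoing particles changes $\Gamma_\infty$ by a relative amount of at
most $O(c/q)$. Both effects are below the accuracy of \Eq{main}. Terms that
decay faster than $1/q$ are omitted throughout.
\bibitem{hilbert}
Write $|\partial|=\partial_x\mathcal H$, where $\mathcal H$ is the Hilbert
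transform. The recursion $\mathcal Hz^j=z\mathcal Hz^{j-1}+m_jxz$ gives
$\mathcal Hz^j=x\sum_{l=1}^jm_{j+1-l}z^l$. Differentiating and using
$m_{l+1}/m_l=1-1/2l$ yields \Eq{rule}.
\end{thebibliography}

\end{document}
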